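\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the query lower bound for\\ strongly log-concave sampling in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chewi, Gerber, Lu, Le Gouic, and Rigollet proved that sampling a univariate strongly log-concave and log-smooth distribution with condition number $\kappa$ takes $\Omega(\log\log\kappa)$ queries. We give a short, elementary proof of their theorem. The hard potentials pass between the same two parabolas and are given by one formula, from which one reads off that a query has at most three possible answers. The proof covers every total variation error below $1$.
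\end{abstract}

\section{Introduction}

How many evaluations of a potential $V$ and its derivatives does it take to draw a sample from the density $p\propto\exp(-V)$? The most basic case is that of a potential on the real line with a known minimizer and with $\alpha\le V''\le\beta$. Here \citet{CGLLR} showed that the answer is of order $\log\log\kappa$, where $\kappa:=\beta/\alpha$ is the \emph{condition number}. Their main theorem is the lower bound, and the purpose of this paper is to prove it more simply.

\paragraph{Related works.}
The only earlier proof that we know is the original one. It constructs about $\log\kappa$ distributions at geometrically spaced scales, such that a sample reveals the scale with constant probability while a query has at most five possible answers. Fano's inequality then gives the bound. We keep this plan, which is due to \citet{CGLLR}. A discrete counterpart, for deterministic constructions of rejection envelopes, appears in \citet{CGLLRb}. In fixed dimension $d\ge2$ the complexity rises to $\Theta(\log\kappa)$ \citep{CDLLN}.

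In place of Fano's inequality we count the leaves of a decision tree. This step is standard. In particular, \citet{OW} count the leaves of a ternary tree to prove an $\Omega(\log\kappa)$ sampling lower bound when the mode is unknown and only gradients are available. Their instances differ in the location of the mode, so they do not apply once the mode is given.

\paragraph{A simpler construction.}
The difficulty is to keep the value of $V$ at a distant point from betraying the scale of $p$. The original proof prescribes each $V''$ as a step function that alternates between its extreme values across the dyadic scales. The lengths of the steps are tuned so that the differences between neighboring instances cancel after one integration and again after two.

We instead write down $V$ itself, as $x^2$ times a smooth step in $\log|x|$. Cutoffs in a logarithmic variable are a familiar device in analysis. Their benefit here is that the potentials agree near the origin and near infinity by definition, so there is no cancellation to arrange. What remains is one differentiation and an estimate of mass that uses only the integrals of $1$ and $x^{-2}$.

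The construction also gives slightly more. It allows any fixed error $\eps<1$ in place of $\frac1{64}$. Moreover, its potentials are twice continuously differentiable, as the class requires, whereas a step function $V''$ would still have to be smoothed.

\paragraph{The matching upper bound.}
For completeness, Section~\ref{sec:upper} gives a compact variant of the rejection sampler of \citet{CGLLR}, which shows that the order $\log\log\kappa$ is attained. The lower bound does not depend on it.

\section{Lower bound}

We work with the class and the oracle of \citet{CGLLR}.

\begin{definition}\label{def:class}
For $0<\alpha\le\beta$, let $\cP$ be the set of probability densities $p\propto\exp(-V)$ on $\R$ such that $V$ is twice continuously differentiable,
\[
  V'(0)=0\,,\qquad\text{and}\qquad \alpha\le V''(x)\le\beta\quad\text{for all }x\in\R\,.
\]
\end{definition}

A query at $x$ returns the triple $(V(x),V'(x),V''(x))$. The density determines $V$ only up to an additive constant; this constant is arbitrary, fixed during the run, and hidden from the algorithm. Algorithms know $\alpha$ and $\beta$, and may be adaptive and randomized. The substitution $V\mapsto V(\lambda\,\cdot)$ multiplies $\alpha$ and $\beta$ by $\lambda^2$ and merely rescales queries, answers, and samples. We are therefore free to choose $\alpha$, as long as we keep $\kappa=\beta/\alpha$ fixed.

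\begin{theorem}\label{thm:lower}
Let $\kappa>1$ and $0\le\eps<1$, and put $R:=24/(1-\eps)$. If an algorithm makes at most $n$ queries and, for every $p\in\cP$, returns a sample whose law is within $\eps$ of $p$ in total variation, then
\begin{equation}\label{eq:main}
  3^n\ge\frac{\log\kappa}{R\log R}\,.
\end{equation}
In particular, for $\eps=\frac1{64}$ we have $n\ge\log_3\log\kappa-4$, and so $n\gtrsim\log\log\kappa$.\footnote{The additive constant costs nothing for small $\kappa$. If $\kappa\le e$, then $\log\log\kappa\le0$. If $\kappa>e$ and $\alpha=1$, then $\cP$ contains $\mathcal N(0,1)$ and $\mathcal N(0,1/e)$, whose masses on $[-1,1]$ differ by more than $\frac2{64}$. Hence $n\ge1$, and $5n\ge n+4\ge\log_3\log\kappa$.}
\end{theorem}

Here is the idea; the proof is in Appendix~\ref{app:lower}. As in the original argument, we want a density that resembles the uniform density on $[-r,r]$, with $r$ hidden. Fix two parabolas, one very flat and one steep, neither of which depends on $r$. Let $V$ follow the flat one for $|x|\le r$ and the steep one for $|x|\ge Cr$, where $C$ is a constant. A sample then has magnitude of order $r$. A query outside the transition zone sees one of the two parabolas, and so learns only on which side of the zone it fell. There is room for about $\log\kappa$ disjoint zones (Figure~\ref{fig:steps}), and finding the right one by comparisons takes about $\log\log\kappa$ queries.

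\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.42,yscale=0.26]
  \draw[->] (-2,-1) -- (22,-1) node[right] {$\log|x|$};
  \foreach \xs/\col/\lab in {0/blue/1,7/orange/2,14/teal/3}{
    \draw[\col,thick] (-2,0) -- (\xs,0)
      plot[domain=0:6.2832,samples=40,variable=\t] ({\xs+\t},{\t-sin(deg(\t))})
      -- (22,6.2832);
    \node[below] at (\xs,-1) {$\log r_{\lab}$};
  }
  \node[left] at (-2,0) {flat};
  \node[left] at (-2,6.2832) {steep};
\end{tikzpicture}
\caption{The ratio $V(x)/x^2$ for three of the hard potentials. At any point, at most one of them is in transition.}
\label{fig:steps}
\end{figure}

It remains to make the transition convex. For $x\ne0$ and $t=\log(|x|/r)$, the chain rule gives
\begin{equation}\label{eq:chain}
  \frac{\mathrm d^2}{\mathrm dx^2}\,\bigl[x^2s(t)\bigr]=2s(t)+3s'(t)+s''(t)\,.
\end{equation}
Thus any nonnegative, nondecreasing step $s$ with $s+s''\ge0$ will do, and one period of $t-\sin t$ is such a step.

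\section{Upper bound}\label{sec:upper}

The sampler of \citet{CGLLR} finds the scale of $p$ by binary search and then applies rejection sampling \citep{vN}. The version below uses a single search and a two-sided exponential envelope, in the spirit of \citet{Dev}. It needs only values of $V$.

Rescale so that $\alpha=2$, and spend one query to normalize $V(0)=0$. Write $U(x):=\min\{V(x),V(-x)\}$ and $K:=\lceil\frac12\log_2\kappa\rceil$.
\begin{enumerate}
\item \textsc{Envelope.} By bisection, find $r\in\{2^{-K},\dots,2^{-1},1\}$ with $U(r)\le1<U(2r)$. Set $\tilde q(x):=\exp\bigl(1-\frac{|x|}{2r}\bigr)$.
\item \textsc{Sample.} Draw $X$ from the density proportional to $\tilde q$, and accept it with probability $e^{-V(X)}/\tilde q(X)$. Repeat until a point is accepted.
\end{enumerate}

\begin{theorem}[\citealp{CGLLR}, up to constants]\label{thm:upper}
For every $p\in\cP$, the first step takes at most $2\lceil\log_2(K+1)\rceil$ queries. The second returns an exact sample from $p$ after at most $30$ queries in expectation. If it is cut off after $\lceil30\log(1/\eps)\rceil$ queries, where $0<\eps<1$, its total variation error is at most $\eps$.
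\end{theorem}

The proof is in Appendix~\ref{app:upper}.

\section{Conclusion and outlook}

In one dimension, the full cost of sampling is already incurred by potentials that switch once between two fixed parabolas. For these, sampling is a search for the switch. The argument uses only that the oracle's answer at $x$ is determined by $V$ in an arbitrarily small neighborhood of $x$, so it holds for any oracle with this property. We have not tried to match the leading constants in Theorems~\ref{thm:lower} and~\ref{thm:upper}. It would be interesting to know whether an equally explicit family yields the $\Omega(\log\kappa)$ bound of \citet{CDLLN} in the plane.

\appendix

\section{Proof of the lower bound}\label{app:lower}

\subsection{The construction}

We may assume $\kappa\ge121$, since otherwise the right side of~\eqref{eq:main} is less than $1$. Rescale so that $\alpha=2/\sqrt\kappa$ and $\beta=2\sqrt\kappa$; then $\beta\ge\alpha+20$. Let
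\[
  s(t):=\begin{cases}0\,,&t\le0\,,\\ t-\sin t\,,&0\le t\le2\pi\,,\\ 2\pi\,,&t\ge2\pi\,.\end{cases}
\]
This function is $C^2$, because $1-\cos t$ and $\sin t$ vanish at $0$ and at $2\pi$. Let $r_1<\dots<r_m$ be those of the numbers $1,R^2,R^4,\dots$ that are at most $\kappa^{1/4}$, so that $m\ge\log\kappa/(8\log R)$. Define $p_i\propto\exp(-V_i)$ by $V_i(0):=0$ and
\[
  \boxed{\;V_i(x):=x^2\,\Bigl[\frac1{\sqrt\kappa}+s\Bigl(\log\frac{|x|}{r_i}\Bigr)\Bigr]\,.\;}
\]

\begin{lemma}\label{lem:three}
Each $p_i$ lies in $\cP$. For every $x\in\R$, the triple $(V_i(x),V_i'(x),V_i''(x))$ takes at most three values as $i$ varies.
\end{lemma}

\begin{proof}
We have $V_i(x)=\kappa^{-1/2}x^2$ for $|x|<r_i$, and $V_i(x)=(\kappa^{-1/2}+2\pi)\,x^2$ for $|x|>e^{2\pi}r_i$. The intervals $[r_i,e^{2\pi}r_i]$ are disjoint, since $R\ge24>e^\pi$. So, near any given $x$, all but at most one of the $V_i$ coincide with one of these two parabolas. This proves the second claim.

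It also shows that $V_i$ is $C^2$ at the origin, with $V_i'(0)=0$ and $V_i''(0)=\alpha$. Elsewhere, \eqref{eq:chain} gives
\[
  V_i''(x)=\alpha+s+3s'+(s+s'')\,,\qquad\text{evaluated at }t=\log(|x|/r_i)\,.
\]
Both $s$ and $s+s''$ take values in $[0,2\pi]$, the latter being $t$ clipped to this interval, and $s'$ takes values in $[0,2]$. Hence $\alpha\le V_i''\le\alpha+4\pi+6\le\beta$.
\end{proof}

Next, each $p_i$ lives at its own scale.

\begin{lemma}\label{lem:mass}
The disjoint sets $A_i:=\{x:r_i/R<|x|\le Rr_i\}$ satisfy $p_i(A_i)\ge1-6/R$.
\end{lemma}

\begin{proof}
By symmetry we work on $[0,\infty)$. On $[0,r_i]$ we have $0\le V_i\le1$, because $r_i\le\kappa^{1/4}$. For $x\ge Rr_i$ we have $V_i(x)\ge s(\pi)\,x^2\ge x^2$, and so $e^{-V_i(x)}\le x^{-2}$. Since $r_i\ge1$,
\[
  1-p_i(A_i)
  =\frac{\int_0^{r_i/R}e^{-V_i}+\int_{Rr_i}^\infty e^{-V_i}}{\int_0^\infty e^{-V_i}}
  \le\frac{r_i/R+1/(Rr_i)}{r_i/e}
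  \le\frac{2e}R\le\frac6R\,.\qedhere
\]
\end{proof}

\subsection{Lower bound via counting}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the algorithm on each of $V_1,\dots,V_m$ with the same random seed, and call the outputs $Y_1,\dots,Y_m$. By Lemma~\ref{lem:mass},
\[
  \Pr\{Y_i\in A_i\}\ge1-\frac6R-\eps=\frac{18}R\,.
\]
Once the seed is fixed, each query and the final output are determined by the preceding answers. By Lemma~\ref{lem:three} each query has at most three possible answers, so there are at most $3^n$ distinct points among $Y_1,\dots,Y_m$. The $A_i$ are disjoint, so $Y_i\in A_i$ holds for at most $3^n$ indices $i$. Averaging over the seed,
\[
  3^n\ge\sum_{i=1}^m\Pr\{Y_i\in A_i\}\ge\frac{18\,m}R\ge\frac{\log\kappa}{R\log R}\,.
\]
For $\eps=\frac1{64}$ we have $R\log R<25\log25<3^4$, which gives the last assertion.
\end{proof}

\section{Proof of the upper bound}\label{app:upper}

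\begin{proof}[Proof of Theorem~\ref{thm:upper}]
With the normalization of Section~\ref{sec:upper} we have $x^2\le V(x)\le\kappa x^2$, so $U(2^{-K})\le1<U(2)$. Bisection on the exponent therefore finds $r$ with at most $\lceil\log_2(K+1)\rceil$ evaluations of $U$, each of which costs two queries.

Since $V(0)=0$ and $V(\pm2r)>1$, convexity gives $V(x)\ge|x|/(2r)$ for $|x|\ge2r$. Together with $V\ge0$, this shows that $e^{-V}\le\tilde q$ on $\R$. A given round thus accepts a point of a Borel set $B$ with probability
\[
  \frac{\int_Be^{-V}}{\int_\R\tilde q}=a\,p(B)\,,\qquad\text{where}\quad a:=\frac{\int_\R e^{-V}}{4er}\,.
\]
Since $U(r)\le1$, we have $V\le1$ on $[0,r]$ or on $[-r,0]$, and hence $a\ge1/(4e^2)>1/30$. The rounds are independent, so the first accepted point has law $p$ and the expected number of rounds is $1/a<30$. Cutting off after $N$ rounds changes the output with probability at most $(1-a)^N\le e^{-N/30}$.
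\end{proof}

\end{document}
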